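\documentclass[reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathrm{T}}
\def\d{\mathrm{d}}
\def\n{\nabla}
\def\Id{\mathrm{Id}}
\def\Ric{\mathrm{Ric}}
\def\cR{\mathcal{R}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[Conformal Products and Special Holonomy]
{Conformal Product Structures on Manifolds with Special Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, at the level of the universal cover, the Weyl connections with reducible holonomy on compact Riemannian manifolds which have special holonomy or are Einstein. For reducible metrics this answers a question of Moroianu and Pilca, and explicit exceptional cases show that their conjectured answer fails in every dimension. For Einstein metrics we also prove a local result: the Weyl connection is closed unless one of its two parallel distributions is a line field.
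\end{abstract}

\maketitle

\section{Introduction}

Conformal product structures were introduced by Belgun and Moroianu \cite{BM} as the conformal counterpart of Riemannian products. They consist of a Weyl connection $D$ and a $D$-parallel orthogonal splitting $\T M=T_1\oplus T_2$ into distributions of ranks $p,q\ge1$. The number $\min(p,q)$ is the \emph{rank} of the structure. Outside dimension $4$, they account locally for all non-closed Weyl connections with special holonomy \cite{MS}. They also appear in the work of Hadfield and Moroianu \cite{HM}, as one of the few situations in which a Clifford-Weyl structure need not be closed. For their global theory, see \cite{K} in the closed case and \cite{J2} in the simply connected analytic case.

A programme developed by Moroianu and his collaborators asks for the compact Riemannian manifolds $(M,g)$ with special holonomy which carry a conformal product structure $D$ other than the Levi-Civita connection $\n$. It has been carried out when $D$ is exact \cite{M} or closed \cite{BFM}, and when $g$ is K\"ahler \cite{MP2}. By the Berger-Simons theorem, the reducible and the Einstein metrics remain. The reducible case is Question 1.1 of Moroianu and Pilca \cite{MP4}. They conjecture, and prove under additional hypotheses, that $g$ is then conformally flat or a \emph{triple product}. The latter means that $M$ carries three complementary foliations with respect to which, locally,
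\begin{equation}\label{eq:triple}
M=M_1\times M_2\times M_3,\qquad g=e^{2f}g_1+g_2+g_3,\qquad f\in C^\infty(M_1\times M_2).
\end{equation}
The Einstein case has been treated under an additional hypothesis \cite{MP1,MP3}, in constant curvature \cite{J1} and in dimension $4$ \cite{L}.

We settle both remaining cases. The answer involves the following family. Let $(F_1,g_1)$ and $(F_2,g_2)$ be complete manifolds of dimensions $p-1\ge1$ and $q-1\ge0$, and let $\beta$ be a function on an open interval $I$. On $\R\times I\times F_1\times F_2$ set
\begin{equation}\label{eq:tilted}
\begin{aligned}
g&=\d s^2+e^{2f}\d t^2+\cos^2\beta(t)\,g_1+\sin^2\beta(t)\,g_2,\\
T_1&=\T F_1\oplus\R\,(\cos\beta\,\partial_s-\sin\beta\,e^{-f}\partial_t),\qquad T_2=T_1^\perp.
\end{aligned}
\end{equation}
If $q\ge2$ we require $0<\beta<\pi/2$ and $f=0$. If $q=1$ we require $|\beta|<\pi/2$, and $f$ is any function on $I\times F_1$ such that $f(t,\cdot)$ is constant whenever $\beta(t)\ne0$. A splitting of the tangent bundle of a Riemannian product $\R\times N$ is called \emph{tilted} if it is given by \eqref{eq:tilted} on the universal cover of $\R\times(N\setminus N_0)$, where $N_0$ is a possibly empty union of closed submanifolds of codimension at least $2$.

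\begin{theorem}\label{thm:reducible}
Let $(M,g)$ be a compact manifold of dimension $n\ge3$ with reducible restricted holonomy, carrying a conformal product structure $D\ne\n$. Then, up to exchanging $T_1$ and $T_2$, its universal cover $\tilde M$ is one of the following:
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item a global triple product \eqref{eq:triple}, with $T_1=\T M_1$;
\item a product $\R\times N$ with a tilted splitting, where $N$ is diffeomorphic to $\R\times F_1\times F_2$, $F_1\times S^q$, $S^p\times F_2$ or $S^{n-1}$;
\item a product $\R\times N$, where $N$ is a sphere of revolution, $q=1$, and each leaf of $T_1$ is a graph over $N$ with unit normal $\sqrt{1-|Z|^2}\,\partial_s+Z$, for a closed conformal vector field $Z$ on $N$ depending on the leaf.
\end{enumerate}
\end{theorem}

In particular, the conjecture of \cite{MP4} holds when $\tilde M$ has no flat factor. The exceptional cases (ii) and (iii) are the subject of the next result, which disproves the conjecture in general.

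\begin{proposition}\label{prop:exceptional}
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item All the splittings listed in Theorem~\ref{thm:reducible} define conformal product structures.
\item For all $p,q\ge1$ with $n=p+q\ge3$, there is a real-analytic product metric on $S^1\times S^{n-1}$ which is neither conformally flat nor a triple product, and which carries a conformal product structure $D\neq\n$ with distributions of ranks $p$ and $q$.
\item If the structure in Theorem~\ref{thm:reducible} has rank at least $2$, then $\tilde M$ is isometric to a triple product or diffeomorphic to $\R\times S^{n-1}$.
\end{enumerate}
\end{proposition}

For Einstein metrics the main obstruction is local.

\begin{theorem}\label{thm:einstein}
Let $D$ be a conformal product structure on an Einstein manifold $(M,g)$ of dimension $n\ge3$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item If $D$ has rank at least $2$, then it is closed.
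\item If $M$ is compact and $D\ne\n$, then $D$ is exact and has rank at least $2$, the scalar curvature is positive, and $\tilde M$ is a warped product whose two factors are tangent to $T_1$ and $T_2$.
\end{enumerate}
\end{theorem}

Such warped products exist on some products of spheres \cite{Bo}. Part (i) also shows that the non-closed rank $4$ Clifford-Weyl structures in dimension $8$ found in \cite{HM} never occur in the conformal class of an Einstein metric. Together with the K\"ahler case, the two theorems complete the programme at the level of universal covers.

\begin{corollary}\label{cor}
Let $(M,g)$ be a compact manifold of dimension $n\ge3$ whose restricted holonomy group is not $\mathrm{SO}(n)$. If it carries a conformal product structure $D\ne\n$, then it is one of the manifolds of Theorem~\ref{thm:reducible}.
\end{corollary}

The plan is the following. Section~\ref{sec:preliminaries} fixes notation, recalls the splitting theorems which we use, and ends with the simplest relative position of the two splittings, which gives the triple products. Sections~\ref{sec:largerank} and~\ref{sec:lowrank} prove Theorem~\ref{thm:reducible} in rank at least $2$ and in rank $1$ respectively. Theorem~\ref{thm:einstein} and Corollary~\ref{cor} are proved in Section~\ref{sec:einstein}, and Proposition~\ref{prop:exceptional} in Section~\ref{sec:exceptional}.

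\section{Preliminaries}\label{sec:preliminaries}

Manifolds are smooth and connected. We identify vectors with $1$-forms through $g=\<\cdot,\cdot\>$ and write
\[
(A\wedge B)C=\<A,C\>B-\<B,C\>A,\qquad (A\odot B)C=\<A,C\>B+\<B,C\>A.
\]
The curvature is $R_{A,B}=[\n_A,\n_B]-\n_{[A,B]}$, the curvature operator $\cR$ is the identity on the unit sphere, and $\Delta$ is the trace of the Hessian.

\begin{definition}
The \emph{Weyl connection} with \emph{Lee form} $\theta$ is $D_A=\n_A+\theta(A)\Id+\theta\wedge A$. It is \emph{closed}, or \emph{exact}, if $\theta$ is.
\end{definition}

Given an orthogonal splitting $\T M=T_1\oplus T_2$, we write $A=A_1+A_2$ and $SA:=A_1-A_2$. The splitting is $D$-parallel if and only if
\begin{equation}\label{eq:dS}
\n_AS=2(A_1\odot\theta_2-A_2\odot\theta_1).
\end{equation}
Both distributions are then integrable with totally umbilic leaves, and locally \cite{BM}
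\begin{equation}\label{eq:local}
M=M_1\times M_2,\qquad g=e^{2f_1}g_1+e^{2f_2}g_2,\qquad\theta=-\d_1f_2-\d_2f_1,
\end{equation}
where $g_i$ is a metric on $M_i$, the $f_i$ are functions on $M$, and $\d_i$ is the differential along $M_i$. Set
\[
QA:=\n_A\theta-\theta(A)\theta+\tfrac12|\theta|^2A,\qquad Q(A,B):=\<QA,B\>.
\]
By \eqref{eq:local}, the form $Q$ is symmetric on $T_1$ and on $T_2$. The curvature of $D$ equals $R_{A,B}+\d\theta(A,B)\Id+QA\wedge B+A\wedge QB$ and preserves $T_1$. Since $\cR$ is symmetric, this gives
\begin{equation}\label{eq:R}
\cR(U\wedge V)=Q^*U\wedge V+U\wedge Q^*V,\qquad U\in T_1,\ V\in T_2.
\end{equation}
An equivalent identity is the starting point of \cite{MP2,MP4}, where its traces are integrated. We shall solve it pointwise.

Suppose that $T_2$ is spanned by a unit field $\xi$, and put $k:=-\theta(\xi)$ and $\eta:=\theta_1$. Then \eqref{eq:dS} reads
\begin{equation}\label{eq:dxi}
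\n_A\xi=kA+\<A,\xi\>\theta.
\end{equation}
Thus a structure with $q=1$ is the same thing as a foliation by totally umbilic hypersurfaces. On the universal cover $L$ of a leaf we have $\eta=-\d\log\ell$ for a positive function $\ell$. For $A,B$ and a vector field $V$ tangent to the leaves, \eqref{eq:dxi} yields
\begin{align}
R_{A,B}\xi&=A(k)B-B(k)A,\qquad\Ric(A,\xi)=-(n-2)A(k),\label{eq:codazzi}\\
\<R_{A,\xi}\xi,B\>&=-\ell^{-1}\Hess^L\ell(A,B)-(\xi(k)+k^2)\<A,B\>,\label{eq:riccati}\\
\dv V&=\ell^{-1}\dv^L(\ell V).\label{eq:div}
\end{align}

We need two classical results. A vector field $V$ is \emph{closed conformal} if $\n V=h\,\Id$ for a function $h$.

\smallskip\noindent
\emph{Tashiro's theorem} \cite{T}. A closed conformal field $V\not\equiv0$ on a complete simply connected manifold of dimension at least $2$ has at most two zeros, and $h\neq0$ at these. Their complement is isometric to $(I\times F,\d r^2+\phi(r)^2g_F)$, with $F$ complete and $V=\phi\,\partial_r$. The zeros correspond to the finite ends of the interval $I$, and if there is one then $F$ is a round sphere. If there are two, the manifold is called a \emph{sphere of revolution}.

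\smallskip\noindent
\emph{The theorem of Ponge and Reckziegel} \cite[Theorem 1]{PR}. Suppose that a simply connected Riemannian manifold has two complementary orthogonal foliations, the first totally umbilic and the second totally geodesic with complete leaves. Then it splits accordingly as $(M_1\times M_2,e^{2f}g_1+g_2)$ with $f\in C^\infty(M_1\times M_2)$.

\smallskip
From now until the end of Section~\ref{sec:lowrank} we assume the hypotheses of Theorem~\ref{thm:reducible}, so $\theta\not\equiv0$. We may pass to finite covers. By the theorems of de Rham and Bieberbach, we may therefore assume that there is a $\n$-parallel orthogonal splitting $\T M=E_1\oplus E_2$ with ranks $n_1\ge1$ and $n_2\ge2$, and that those of $E_1$, $T_2$ which have rank $1$ are trivial. Let $P$ be the involution equal to $1$ on $E_1$ and to $-1$ on $E_2$. Let $\Omega$ be the open set on which no $E_i$ is orthogonal to any $T_j$. It is the set where the product $\Pi$ of the four functions $\tr((\Id\pm P)(\Id\pm S))$ is non-zero. If $\theta$ vanishes on $\Omega$ then $\Pi^2$ is constant by \eqref{eq:dS}, so
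\begin{equation}\label{eq:empty}
\theta|_\Omega=0\quad\Longrightarrow\quad\Omega=\emptyset.
\end{equation}

Let us close this section with the case $\Omega=\emptyset$. The four closed sets $\{E_i\perp T_j\}$ then cover $M$. Two of them can meet only at a point where $S=\pm P$, and then they coincide for reasons of dimension. So one of them is $M$, and after relabelling $E_2\subset T_2$. For $Y\in E_2$ we have $(\n_AS)Y=0$. Taking $A=Y$ and then $A\in T_1$ in \eqref{eq:dS} shows that $\theta\in E_1\cap T_2$. Hence $T_2$ is totally geodesic and $S$ is parallel along $E_2$. The theorem of Ponge and Reckziegel, applied to the de Rham factor of $\tilde M$ tangent to $E_1$, gives case (i) of Theorem~\ref{thm:reducible}.

\section{Large rank structures on reducible manifolds}\label{sec:largerank}

In this section $p,q\ge2$. Let $\Omega'\subset\Omega$ be the open set on which $\theta|_{E_2}\neq0$. We will show that $\Omega'$ is empty, and begin by proving that
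\begin{equation}\label{eq:PS}
Q=aP+bS\qquad\text{on }\Omega'
\end{equation}
for some functions $a,b$. These are smooth, because $P$ and $S$ are linearly independent on $\Omega$. As $\cR$ takes values in $\Lambda^2E_1\oplus\Lambda^2E_2$, Equation \eqref{eq:R} gives, for $x_i\in E_i$ and $u_j\in T_j$,
\begin{equation}\label{eq:star}
Q(x_1,u_1)\<x_2,u_2\>+\<x_1,u_1\>Q(x_2,u_2)=Q(x_1,u_2)\<x_2,u_1\>+\<x_1,u_2\>Q(x_2,u_1).
\end{equation}
This linear equation is also satisfied by $P$ and by $S$.

\smallskip
\emph{Proof of \eqref{eq:PS} for $n_1\ge2$.} At a point of $\Omega$, decompose the tangent space orthogonally into irreducible blocks $B_k$ for the pair $P,S$. A block is a line contained in some $E_i\cap T_j$, said to have type $ij$, or a plane meeting $E_1,E_2,T_1,T_2$ in four distinct lines, said to have all four types. By the definition of $\Omega$, every type occurs. Let $x_i^k$ and $u_j^k$ be unit vectors of $B_k\cap E_i$ and $B_k\cap T_j$ when these are non-zero, and write $g^k_{ij}:=\<x^k_i,u^k_j\>$ and $i':=3-i$. For a plane set $\rho_k:=g^k_{12}g^k_{21}/(g^k_{11}g^k_{22})$. We call the point \emph{isoclinic} if there are just two blocks, both planes, with the same $\rho_k$. Suppose first that this is not the case.

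Fix $k\ne l$ and let $Q_{ij}:=Q(x_i^k,u_j^l)$. Taking three of the vectors of \eqref{eq:star} in one block and the fourth in the other gives
\[
Q_{1j}\,g^k_{2j'}=Q_{2j}\,g^k_{1j'}\ \text{ if $B_k$ is a plane},\qquad
Q_{i1}\,g^l_{i'2}=Q_{i2}\,g^l_{i'1}\ \text{ if $B_l$ is a plane}.
\]
So all the $Q_{ij}$ vanish if one of them does. Moreover, \eqref{eq:star} shows that $Q_{ij}=0$ whenever a third block has type $i'j'$. If $B_k$ and $B_l$ are lines, such a block exists because every type occurs. If exactly one of them is a line, it exists for a suitable choice of the free index, because $T_{j'}$ and $E_{i'}$ have dimension at least $2$. If both are planes, any third block will do; if there is none, the displayed equations and $\rho_k\ne\rho_l$ force $Q_{ij}=0$. Hence $Q$ preserves every block.

For a block of type $ij$ put $\lambda^k_{ij}:=Q(x^k_i,u^k_j)/g^k_{ij}$. Equation \eqref{eq:star} gives
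\[
\lambda^k_{ij}+\lambda^l_{i'j'}=0\quad(k\ne l),\qquad
\lambda^k_{11}+\lambda^k_{22}=\rho_k(\lambda^k_{12}+\lambda^k_{21})\quad(B_k\text{ a plane}).
\]
We claim that both sides of the second equation vanish. The complement of a plane $B_k$ meets each $E_i$ and each $T_j$. So it is a single plane $B_l$, or it contains distinct blocks $B_l,B_m$ of types $ij$ and $i'j'$. In the first case the two sums for $B_l$ are opposite to those for $B_k$, and the claim follows from $\rho_k\neq\rho_l$. In the second it follows from $\lambda^k_{ij}=-\lambda^m_{i'j'}=\lambda^l_{ij}=-\lambda^k_{i'j'}$. Therefore $\lambda^k_{ij}$ is independent of $k$, with $\lambda_{11}=-\lambda_{22}$ and $\lambda_{12}=-\lambda_{21}$, which is \eqref{eq:PS}.

At isoclinic points $PS+SP$ is scalar. If they fill an open set, then by \eqref{eq:dS} the quadratic form $\<U,\cdot\>\<\theta_2,\cdot\>$ on the plane $E_1$ is a multiple of the metric for all $U\in T_1$, hence zero. As $E_1$ projects isomorphically to $T_1$ and $T_2$, we get $\theta_2=0$, and likewise $\theta_1=0$. So the isoclinic points have empty interior in $\Omega'$, and \eqref{eq:PS} follows by continuity.

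\smallskip
\emph{Proof of \eqref{eq:PS} for $n_1=1$.} Let $X$ be a unit parallel field spanning $E_1$. On $\Omega$ we write
\begin{equation}\label{eq:frame}
X=\cos\beta\,e_1+\sin\beta\,e_2,\qquad\tau:=-\sin\beta\,e_1+\cos\beta\,e_2,\qquad \mathcal F_j:=T_j\cap X^\perp,
\end{equation}
with unit vectors $e_j\in T_j$ and $0<\beta<\pi/2$. Choose $a,b$ such that $Q_0:=Q-aP-bS$ satisfies $Q_0(X,e_1)=Q_0(X,e_2)=0$. Equation \eqref{eq:star} says that
\[
Q_0(X,U)V+\<X,U\>Q_0^*V=Q_0(X,V)U+\<X,V\>Q_0^*U,\qquad U\in T_1,\ V\in T_2.
\]
Taking $U\in\mathcal F_1$ and $V\in\mathcal F_2$ gives $Q_0X=0$, and then $Q_0^*=\<X,\cdot\>\zeta$ with $\zeta\perp X$. Since $Q_0$ is symmetric on each $T_j$, we have $\zeta=z\tau$ for a function $z$. By \eqref{eq:R}, the operator $\cR$ acts on $\tau\wedge\mathcal F_1$, $\tau\wedge\mathcal F_2$ and $\mathcal F_1\wedge\mathcal F_2$ by the scalars
\[
K_1=-2a+z\tan\beta,\qquad K_2=-2a-z\cot\beta,\qquad K_3=-2a.
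\]
Suppose $z\ne0$, so that these are distinct. As $\n_X\cR=0$, they are constant along $X$, and so is $\tan^2\beta=(K_1-K_3)/(K_3-K_2)$. For sections $U$ of $\mathcal F_1$ and $V$ of $\mathcal F_2$, the derivatives $\n_X(\tau\wedge U)$ and $\n_X(\tau\wedge V)$ lie in the eigenspaces of $K_1$ and $K_2$, so they are orthogonal to $U\wedge V$. Hence $\n_X\tau=0$, and $X_1=\cos^2\beta\,X-\sin\beta\cos\beta\,\tau$ is parallel along $X$. By \eqref{eq:dS},
\[
0=\n_XX_1=\cos^2\beta\,\theta_2-\theta(X_1)X_2-\sin^2\beta\,\theta_1+\theta(X_2)X_1,
\]
which forces $\theta$ to be proportional to $X$. Thus $z=0$ on $\Omega'$, proving \eqref{eq:PS}.

\smallskip
\emph{The set $\Omega'$ is empty.} Differentiate \eqref{eq:PS} using \eqref{eq:dS}, and put $\omega:=\d b-2b\theta$. For $A\in E_1$ and $B\in E_2$ we obtain
\[
0=R_{A,B}\theta=\omega(A)SB-\omega(B)SA-A(a)B-B(a)A.
\]
The $T_1$-component is $(\omega-\d a)(A)B_1=(\omega+\d a)(B)A_1$. The projections of $E_1$ and $E_2$ to $T_1$ are non-zero and together span a space of dimension $p\ge2$, so both coefficients vanish. The $T_2$-component gives the same conclusion with the sign of $\d a$ reversed. Therefore
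\begin{equation}\label{eq:ab}
\d a=0,\qquad\d b=2b\theta.
\end{equation}

Suppose that $\Omega'\ne\emptyset$ and let $\gamma$ be a geodesic starting in $\Omega'$. In a parallel frame along $\gamma$, Equations \eqref{eq:dS}, \eqref{eq:PS} and \eqref{eq:ab} form an autonomous polynomial differential system for $(S,\theta,a,b)$. We claim that its solution gives $S$, $\theta$ and $Q$ for all time. If it does so on $[0,t_0)$, then it is bounded and extends analytically past $t_0$. So the smooth function $\Pi\,|\theta|_{E_2}|^2$ has a non-zero Taylor series at $t_0$, and $\gamma$ lies in $\Omega'$ just after $t_0$. The element $P\wedge S$ of $\Lambda^2\mathrm{End}(\T M)$ also has a non-zero Taylor series there, and $Q\wedge S=aP\wedge S$ on both sides of $t_0$. Hence $a$, and then $b$, do not jump at $t_0$, which proves the claim. By completeness $\Omega'$ is dense, and \eqref{eq:PS} and \eqref{eq:ab} hold on all of $M$ with $a$ constant.

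By \eqref{eq:ab}, $b$ vanishes nowhere or everywhere. In the first case $\theta=\frac12\d\log|b|$, so $aP+bS$ is semi-definite at the extrema of $|b|$. But $aP+bS$ is indefinite unless $|a|=|b|$. So $b$ is constant and $\theta\equiv0$, a contradiction.

In the second case let $\theta',\theta''$ be the components of $\theta$ in $E_1,E_2$. From \eqref{eq:PS},
\[
\tfrac12\d|\theta''|^2=|\theta''|^2\theta-(\tfrac12|\theta|^2+a)\theta''.
\]
At a maximum of $|\theta''|$, which is positive, this gives $\theta'=0$ and $2a=|\theta''|^2>0$. If $\theta'\not\equiv0$, the same argument would give $a<0$. So $\theta'\equiv0$, and \eqref{eq:PS} restricted to $E_1$ gives $|\theta|^2=2a$. Then $\dv\theta=2a(1-n_2)<0$, which is impossible on a compact manifold. Hence $\Omega'=\emptyset$.

\smallskip
If $n_1\ge2$, we may also exchange $E_1$ and $E_2$, so $\theta|_\Omega=0$ and $\Omega=\emptyset$ by \eqref{eq:empty}. It remains to treat the case $n_1=1$, $\Omega\ne\emptyset$, where $\theta=\vartheta X$ on $\Omega$ with $\vartheta:=\theta(X)$. We work on $\tilde M=\R\times N$, with $X=\partial_s$. Applying \eqref{eq:dS} to $X$ gives, for $U\in\mathcal F_1$ and $V\in\mathcal F_2$,
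\[
\d\beta=\vartheta\tau,\qquad\n_X\tau=\n_\tau\tau=0,\qquad\n_U\tau=-\vartheta\tan\beta\,U,\qquad\n_V\tau=\vartheta\cot\beta\,V.
\]
By \eqref{eq:dS} again, each $\mathcal F_j$ is parallel for the connection induced on $\mathcal F_1\oplus\mathcal F_2$. So locally $\tau=\d t$ and the structure has the form \eqref{eq:tilted}, with $\vartheta=\beta'$. On a component $\Omega_0$ of $\Omega$, the locally product metric $\d s^2+(\sin\beta\cos\beta)^{-2}\d t^2+g_1+g_2$ is complete, because it dominates $g$ and makes $\log\tan\beta$ Lipschitz. By de Rham's theorem, \eqref{eq:tilted} holds globally on the universal cover of $\Omega_0$.

The boundary points of $\Omega_0$ arise as $t$ tends to a finite end of $I$, where $\beta$ tends to $0$ or to $\pi/2$, say to $0$. The $t$-lines are geodesics carrying the Jacobi fields $\sin\beta\,V$, with $V\in\mathcal F_2$ parallel, so $\beta'$ has a non-zero limit. At such a boundary point $X_2=0$ and $\n_VX_2=\vartheta V$ for $V\in T_2$, with $\vartheta\ne0$. The complement of $\Omega$ is therefore locally a submanifold of codimension $q\ge2$. It follows that $\Omega_0$ is dense, of the form $\R\times(N\setminus N_0)$, and the splitting is tilted.

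If $N_0=\emptyset$ then $N=\R\times F_1\times F_2$. Otherwise the distance to $N_0$ is bounded by compactness of $M$, so both ends of $I$ are finite. Near a point where $\beta=0$, the distribution $\mathcal F_1$ is smooth. The leaves of its orthogonal complement in $\T N$ are discs with polar metric $\d t^2+\sin^2\beta\,g_2$. So $F_2$ may be taken to be a round sphere which collapses smoothly, and the same holds for $F_1$ where $\beta=\pi/2$. The complete manifold obtained by collapsing both ends is diffeomorphic to $F_1\times S^q$, $S^p\times F_2$ or $S^{n-1}$. It maps to the simply connected manifold $N$ by a local isometry, hence equals $N$. This proves Theorem~\ref{thm:reducible} in rank at least $2$.

\section{Low rank structures on reducible manifolds}\label{sec:lowrank}

We now assume that $T_2=\R\xi$. By a leaf we mean a leaf of $T_1$.

Suppose first that $n_1\ge2$. We will show that $\Omega=\emptyset$. Write $\xi=\xi'+\xi''$ with $\xi'\in E_1$ and $\xi''\in E_2$. On $\Omega$ put $\xi'=c_1\nu_1$ and $\xi''=c_2\nu_2$ with $c_i>0$ and $|\nu_i|=1$, and set $\mu_i:=k/c_i$. For $A\in E_i\cap\nu_i^\perp$, Equation \eqref{eq:dxi} gives $\n_A\nu_i=\mu_iA$ and $A(c_1)=A(c_2)=0$. Applying \eqref{eq:codazzi} to such $A$ and to $B:=c_2\nu_1-c_1\nu_2$, we get
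\[
\frac{\Ric(\nu_1,\nu_1)}{n_1-1}=-\frac{B(k)}{c_1c_2}=-\frac{\Ric(\nu_2,\nu_2)}{n_2-1}.
\]
Recall the identity
\begin{equation}\label{eq:yano}
\dv(\n_UV-(\dv V)U)=\Ric(U,V)+\tr(\n U\circ\n V)-\dv U\dv V.
\end{equation}
With $U=V=\nu_i$, it shows that $W:=\sum_i(\mu_i\nu_i-\frac1{n_i-1}\n_{\nu_i}\nu_i)$ satisfies
\[
\dv W=(n_1-2)\mu_1^2+(n_2-2)\mu_2^2\qquad\text{on }\Omega.
\]
Moreover $W(\log c_i)=\mu_i^2+2\mu_i\theta(\nu_i)\ge-|\theta|^2$ by \eqref{eq:dxi}. Let $\chi$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ near $0$. The field $\chi(\varepsilon\log(c_1c_2))W$ has compact support in $\Omega$. Integrating its divergence and letting $\varepsilon\to0$ gives $\int_\Omega\dv W\le0$. So $k=0$ on $\Omega$, unless $n_1=n_2=2$. In that case, which is also covered by \cite{MP4}, the right hand side of \eqref{eq:yano} for $U=\xi'$ and $V=\xi''$ equals $-2k^2$, so again $k=0$. Where $\xi$ lies locally in one of the $E_i$, \eqref{eq:dxi} gives $k=0$ directly.

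Thus $k\equiv0$, and the $c_i$ are constant on the leaves. On $\Omega$, for $A\in E_i\cap\nu_i^\perp$, the vector $R_{A,\xi}\xi$ is a multiple of $R_{A,B}\xi=0$, while $R_{B,\xi}=R_{\nu_1,\nu_2}=0$. So $\Hess^L\ell=0$ by \eqref{eq:riccati}. A positive affine function on a complete manifold is constant, so $\theta|_\Omega=0$, and $\Omega=\emptyset$ by \eqref{eq:empty}.

\smallskip
For the rest of the section $E_1=\R X$ with $X=\partial_s$, $\tilde M=\R\times N$ and $\Omega\ne\emptyset$. Write $\xi=wX+Z$ with $Z\perp X$, and put $\phi:=|Z|=|X_1|$. We first describe the individual leaves (cf.\ \cite{SV}). On the universal cover $L$ of a leaf, \eqref{eq:dxi} gives
\[
\n^Lw=kX_1,\qquad\n^LX_1=-kw\,\Id.
\]
Call the leaf \emph{horizontal} if $X_1\equiv0$ on it. Otherwise Tashiro's theorem applies. The zeros of $X_1$, at which $k\neq0$, will be called \emph{poles}. Their complement is $(I\times F,\d r^2+\phi^2g_F)$, with
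\[
\phi=\cos\beta(r),\qquad w=\sin\beta(r),\qquad k=\dot\beta,\qquad|\beta|<\pi/2.
\]
We use the notation \eqref{eq:frame} with $e_1=\partial_r$ and $e_2=\xi$, so that $Z=\phi\tau$ and $\mathcal F_1=\T F$. By \eqref{eq:codazzi},
\begin{equation}\label{eq:pendulum}
\ddot\beta=K\sin\beta\cos\beta,\qquad K:=\Ric(\tau,\tau)/(n-2).
\end{equation}
So either $\beta\equiv0$, and we call the leaf \emph{vertical}, or $\beta$ has isolated zeros, and we call it \emph{oblique}. On an oblique leaf $K$ depends only on $r$, and \eqref{eq:codazzi} gives $R_{U,\tau}\tau=KU$ for $U\in\mathcal F_1$. Let $\eta_F$ and $A_F$ denote components in $\mathcal F_1$. Wherever $\phi\neq0$, Equation \eqref{eq:dxi} yields
\begin{equation}\label{eq:dtau}
\phi\,\n_A\tau=kA_F+\<A,\xi\>\eta_F.
\end{equation}
It also shows that where $w\neq0$, so that the leaf is locally a graph over $N$, the restriction of $Z$ to the leaf is a local closed conformal field on $N$.

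\smallskip
\emph{Spherical leaves.} Suppose that some $L$ has two poles. By Reeb's global stability theorem, the leaves are the fibres of a fibration over the circle. So $N$ is compact, and each leaf in $\tilde M$ is a sphere projecting to $N$ with degree $\pm1$. By \eqref{eq:dxi} and \eqref{eq:codazzi}, the triple $(\dot\gamma,\xi,k)$ obeys an ordinary differential equation along the geodesics $\gamma$ of any umbilic hypersurface. Hence, if $w$ vanished at some point, the reflection in the slice $\{s\}\times N$ through that point would preserve the leaf through it and reverse its orientation. The degree would then be zero. So all leaves are graphs. They are not all horizontal, so $N$ is a sphere of revolution by Tashiro's theorem. This is case (iii).

We assume from now on that no $L$ has two poles, and prove that the structure is invariant under $X$. Let $\Phi_T$ be the flow of $X_1$ on $M$. By \eqref{eq:div}, its Jacobian at $x$ is
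\[
J_T(x)=(\ell\phi^{n-1})(\Phi_Tx)/(\ell\phi^{n-1})(x).
\]
We will use the following consequence of the finiteness of the volume.
\begin{itemize}
\item[($*$)] Let $\chi$ be a Borel function on $M$. For almost every $x$ such that $T\mapsto\chi(\Phi_Tx)$ is strictly monotone, $J_j(x)\to0$ as the integer $j$ tends to $\pm\infty$.
\end{itemize}
Indeed, these points are covered by the countably many subsets on which a given rational number lies strictly between $\chi(x)$ and $\chi(\Phi_1x)$. Each subset has pairwise disjoint images under the $\Phi_j$, so $\sum_jJ_j$ is integrable on it.

\smallskip
\emph{The component $\eta_F$ vanishes on $\Omega$.} On an oblique leaf $R_{\partial_r,\xi}=0$ and $R_{U,\xi}\xi=K\phi^2U$. The trace-free part of \eqref{eq:riccati} therefore says that $\ell=\phi\,m+\ell_0(r)$ for a function $m$ on $F$, and that
\begin{equation}\label{eq:lapse}
\Hess^Fm=\mathcal L(\ell)\,g_F,\qquad\mathcal L(u):=\phi\ddot u-\dot\phi\dot u-K\phi^3u.
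\end{equation}
By \eqref{eq:pendulum}, $\mathcal L(w)=0$ and $\mathcal L(\phi)=-\kappa$, where $\kappa:=k^2+K\phi^2$ satisfies $\dot\kappa=\phi^2\dot K$. Let $O\subset\Omega$ be the open set where $\eta_F\ne0$, that is, where $\d m\ne0$. On a leaf meeting $O$, the function $h:=\mathcal L(\ell_0)-\kappa m$ is independent of $r$ by \eqref{eq:lapse}. So $\kappa$, $\mathcal L(\ell_0)$ and $K$ are constant on it.

Suppose that $\kappa\le0$. The function $m$ is bounded below since $\ell>0$, and it satisfies $m''=h$ along the geodesics of $F$. Solving this linear equation shows that $h>0$ wherever $\d m\ne0$. The field $V:=\phi^2\eta_F=\phi^2\eta-\eta(X_1)X_1$ is smooth on $M$, and its flow preserves $O\cap\{\kappa\le0\}$. On this set $\dv V=-(n-2)\phi h/\ell<0$ by \eqref{eq:div}, so it has measure zero.

Suppose that $\kappa>0$. Then \eqref{eq:pendulum} is a pendulum equation with $\dot\beta^2=\kappa-K\cos^2\beta$. If $\kappa\ne K$, then $|\beta|$ reaches $\pi/2$ in finite time in both directions, which was excluded. So $\dot\beta=\pm\sqrt K\sin\beta$. Thus $w$ is strictly monotone along $\Phi_T$, and $\phi\to1$ in one direction. Since $\ell|\eta_F|=|\d m|_{g_F}$ is constant along $\Phi_T$ and $\eta$ is bounded, $\ell$ stays away from zero. So $J_j$ does not tend to zero, and $O\cap\{\kappa>0\}$ has measure zero by ($*$). The open set $O$ is therefore empty.

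\smallskip
\emph{The field $Y:=\n_X\xi=kX_1+w\eta$ vanishes.} On an oblique leaf, $\ell$ now depends only on $r$ and $\mathcal L(\ell)=\mathcal L(w)=0$. So $\ell\dot w-w\dot\ell=C\phi$ for a constant $C$, and $Y=CX_1/\ell$. The function $\chi:=w\<Y,X_1\>/\phi^2=Cw/\ell$ satisfies $X_1(\chi)=|Y|^2$. Suppose that $Y\not\equiv0$ on $\Omega$. By ($*$) there is an oblique leaf with $C\ne0$ on which $\ell\phi^{n-1}\to0$ at both ends of $I$. As $|Y|=|C|\phi/\ell$ is bounded, $\phi\to0$ at both ends. One of these ends is infinite, and there $k\to0$ as well, because $\ddot\beta$ is bounded. A limit point of this end in $M$ has $\phi=k=0$, so it lies on a horizontal leaf.

The heights $s$ of the horizontal leaves of $\tilde M$ thus form a non-empty proper closed subset of $\R$. It is invariant under the translations induced by $\pi_1(M)$, which therefore form a discrete group. So the subgroup $\Gamma\subset\pi_1(M)$ preserving $s$ acts on $N$ with compact quotient. Consider the open slab between consecutive horizontal leaves which contains our leaf. All its leaves are oblique, so $\eta_F=0$ on it. By \eqref{eq:dtau}, $\tau$ and $\mu:=k/\phi$ are independent of $s$ there, and so is the set of poles, at which $|\mu|$ becomes infinite. Away from the poles, $\mu\tau$ is a closed form on $N$, and $\psi\tau$ is closed conformal exactly when $\d\psi=\psi\mu\tau$. Near a pole, the restriction of $Z$ to a leaf provides a smooth solution. Since $N$ is simply connected, we get a global closed conformal field $\psi\tau$, vanishing precisely at the poles.

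The infinite end of our leaf projects to an integral curve of $\pm\tau$ of infinite length, along which $\psi\to0$. If there were poles, $\Gamma$ would preserve a finite set, so $N$ would be a sphere of revolution and all these curves would have finite length. Hence $N=\R\times F'$ with $\tau=\partial_t$ and $\psi=\psi(t)$. If the translations of $t$ induced by $\Gamma$ are dense, then $\mu$ is constant, and it is zero because $\dv\tau=(n-2)\mu$ on $N/\Gamma$. If they are discrete, the levels of $t$ have compact quotients with volume proportional to $|\psi|^{n-2}$. In both cases $\psi$ is periodic, a contradiction. So $Y=0$ on $\Omega$. On an open set where $\xi=\pm X$ or $w=0$ we clearly have $Y=0$ too, so $Y\equiv0$.

\smallskip
Now $w$ and $Z$ are defined on $N$, no leaf is horizontal, and the zero set $N_0$ of $Z$ is discrete. On $N\setminus N_0$ the distribution $\mathcal F_1=\tau^\perp$ has complete leaves, on which $\beta$ is constant, and $k=e_1(\beta)=\tau(\cos\beta)$. By \eqref{eq:dtau}, these leaves are totally geodesic for $\cos^{-2}\beta\,g_N$. The theorem of Ponge and Reckziegel shows that $g_N=e^{2f}\d t^2+\cos^2\beta(t)\,g_1$ on the universal cover $I\times F_1$ of $N\setminus N_0$. Where $\beta\ne0$ we have $\n_\tau\tau=\eta_F=0$, so $f(t,\cdot)$ is constant. The splitting is therefore tilted.

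If $N_0\ne\emptyset$, the small spheres around its points are leaves of $\mathcal F_1$, so these points correspond to distinct ends of $I$. Thus $N_0$ is a finite set preserved by a cocompact group of isometries of $N$, and $N$ is compact. For $n=3$ it is $S^2$. For $n\ge4$ it is obtained from $I\times S^{n-2}$ by collapsing the round fibres at both ends, so it is $S^{n-1}$. This is case (ii), and Theorem~\ref{thm:reducible} is proved.

\section{Einstein metrics}\label{sec:einstein}

We start with part (i) of Theorem~\ref{thm:einstein}. The proof only uses that the Ricci endomorphism acts by a scalar on each of $T_1$ and $T_2$. In this section we put
\[
a:=p-1\ge1,\qquad b:=q-1\ge1,\qquad m:=ab+2a+2b.
\]
For the metric \eqref{eq:local}, the mixed part of the Ricci tensor vanishes if and only if
\begin{equation}\label{eq:mixed}
\d_1(aVf_1+bVf_2)=(a+b)(Vf_1)\,\d_1f_2
\end{equation}
for all vector fields $V$ on $M_2$. Its restriction to $T_1$ is a multiple of the metric if and only if, modulo multiples of $g_1$,
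\begin{equation}\label{eq:tracefree}
\Ric^{g_1}\equiv(a-1)\big(\Hess^{g_1}f_1-(\d_1f_1)^2\big)+(b+1)\big(\Hess^{g_1}f_2+(\d_1f_2)^2-\d_1f_1\odot\d_1f_2\big).
\end{equation}

Suppose that $\d\theta\ne0$ on an open set, which we shrink whenever convenient. If $\d_1f_2$ or $\d_2f_1$ vanished identically, \eqref{eq:mixed} would give $\d\theta=0$, so we may assume that neither has zeros. Applying $\d_1$ to \eqref{eq:mixed} shows that $\d_1Vf_1$, and hence $\d_1Vf_2$, is proportional to $\d_1f_2$. The line spanned by $\d_1f_2$ is therefore constant along $M_2$, and is spanned by $\d u$ for a function $u$ on $M_1$. In the same way we find a function $v$ on $M_2$. Rescale $g_1$ and $g_2$ so that $f_1$ vanishes on one slice $M_1\times\{y\}$ and $f_2$ on one slice $\{x\}\times M_2$. Then $f_1$ and $f_2$ are functions of $(u,v)$, and \eqref{eq:mixed} becomes
\begin{equation}\label{eq:r}
f_{1uv}=(1-br)f_{2u}f_{1v},\qquad f_{2uv}=(1+ar)f_{2u}f_{1v}
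\end{equation}
for some function $r$, which is non-zero since $\d\theta\neq0$. Differentiating \eqref{eq:tracefree} with respect to $v$ and dividing by $(a+b)f_{2u}f_{1v}$ gives
\[
(1+r)\Hess^{g_1}u+\Big[r_u+(1+r)\Big(\frac{f_{2uu}}{f_{2u}}-2f_{1u}+(1-br)f_{2u}\Big)+2(b+1)rf_{2u}\Big]\d u^2\equiv0.
\]
As $p\ge2$, the function $r$ is not identically $-1$, so we may assume $r\neq-1$. Then $\Hess^{g_1}u\equiv c\,\d u^2$, where $c$ depends only on $u$. After a change of the variable $u$ we have $c=0$, and the square bracket vanishes. We proceed likewise on $M_2$; exchanging the factors exchanges $a$ and $b$ and changes the sign of $r$. Define
\begin{alignat*}{2}
L_1&:=f_{2u}^{-1}\partial_u,&\qquad G&:=2+L_1(\log|f_{2u}|-2f_1),\\
L_2&:=f_{1v}^{-1}\partial_v,&\qquad H&:=2+L_2(\log|f_{1v}|-2f_2),
\end{alignat*}
as well as the following polynomials in $r$:
\begin{alignat*}{2}
\rho_1&:=(1-r)(1-br),&\qquad l_1&:=b+1-(a+2b-ab)r,\\
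\rho_2&:=(1+r)(1+ar),&\qquad l_2&:=a+1+(2a+b-ab)r.
\end{alignat*}
From \eqref{eq:r} we have $L_2(\log|f_{2u}|-2f_1)=ar-1$ and
\begin{equation}\label{eq:bracket}
[L_1,L_2]=(1+ar)L_1-(1-br)L_2.
\end{equation}
The vanishing of the square brackets gives the left column of the next system, and \eqref{eq:bracket} then gives the right column:
\begin{equation}\label{eq:system}
\begin{aligned}
L_1r&=\rho_1-(1+r)G,&\qquad L_2G&=l_2-\rho_2'G,\\
L_2r&=(1-r)H-\rho_2,&\qquad L_1H&=l_1+\rho_1'H.
\end{aligned}
\end{equation}
Applying \eqref{eq:bracket} to $r$ yields
\begin{equation}\label{eq:GH}
GH=\pi(r):=1+(a-b)r-mr^2.
\end{equation}
If $r$ were constant, \eqref{eq:system} would give $GH=(1+ar)(1-br)$, which differs from $\pi(r)$ by $2(a+b)r^2$. So we may assume that $\d r\ne0$ and $\pi(r)\ne0$. From \eqref{eq:system} and \eqref{eq:GH},
\[
L_1G=\Big(\frac{\rho_1\pi'}{\pi}-\rho_1'\Big)G-\Big(2+\frac l\pi\Big)G^2,\qquad l:=a-1-(ab+6a+5b)r.
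\]
Applying \eqref{eq:bracket} to $G$ now gives a quadratic equation for $G$, whose coefficients are rational functions of $r$. Up to sign, the leading one is $(1+r)\big((1+ar)l/\pi\big)'$. It is not identically zero, because $\pi(-1/a)\ne0$. Hence $G$ and $H$ are algebraic functions of $r$, and by \eqref{eq:system} they satisfy
\begin{equation}\label{eq:ode}
\frac{G'}G\big(\rho_2-(1-r)H\big)=\rho_2'-\frac{l_2H}\pi,\qquad
\frac{H'}H\big(\rho_1H-(1+r)\pi\big)=\rho_1'H+l_1.
\end{equation}

These identities persist under analytic continuation, so we may test them on a Puiseux expansion at $r=\infty$. By \eqref{eq:GH} and symmetry, we may assume that $G$ has order $r^\nu$ with $\nu\ge1$, so $H\sim h_0r^{2-\nu}$ with $h_0\neq0$. If $\nu=1$, the two equations give $h_0=a$ and $bh_0=m$, which is false. If $\nu>1$, the first equation gives $\nu=2$. The second is then a regular differential equation in $1/r$, so $H$ is a power series in $1/r$. Put $\delta:=(b-a)/m$ and write
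\[
\frac{G'}G=\frac2r+\frac{\alpha_2}{r^2}+\frac{\alpha_3}{r^3}+\cdots,\qquad
\frac{H'}H=\frac{\gamma_2}{r^2}+\frac{\gamma_3}{r^3}+\cdots.
\]
Their sum is $\pi'/\pi$, so
\begin{equation}\label{eq:sum}
\alpha_2+\gamma_2=-\delta,\qquad\alpha_3+\gamma_3=\delta^2+2/m.
\end{equation}
Expanding \eqref{eq:ode} gives $a\alpha_2=-(a+1+2h_0)$ and $m\gamma_2=2bh_0-a-2b+ab$. With \eqref{eq:sum} this yields $h_0=-a-\frac12$, $\alpha_2=1$ and $\gamma_2=-1-\delta$. At the next order, \eqref{eq:ode} gives
\[
a\alpha_3=-\frac52+\frac{(4a-b-ab)h_0}m,\qquad
m\gamma_3=m(1+\delta)^2+3b(1+\delta)h_0+(b+1)(1-h_0).
\]
Consequently
\[
\alpha_3+\gamma_3-\delta^2-\frac2m=-\frac{3(a+b)(2a^2+5a+3b)}{am^2}<0,
\]
contradicting \eqref{eq:sum}. This proves (i).

\smallskip
We turn to (ii). Let $M$ be compact with $\Ric=\lambda g$, and suppose first that $T_2=\R\xi$, passing to a double cover if needed. By \eqref{eq:codazzi}, $k$ is constant on the leaves. Put $\Lambda:=\lambda+(n-1)k^2$. The Gauss equation and \eqref{eq:riccati} give
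\begin{equation}\label{eq:static}
\Delta^L\ell=-\big(\Lambda+(n-1)\xi(k)\big)\ell,\qquad\Ric^L=\ell^{-1}\Hess^L\ell+(\Lambda+\xi(k))g.
\end{equation}
Assume $\lambda\ge0$. The compact set on which $k^2$ is maximal is a union of leaves, and $\xi(k)=0$ on it. Let $u:=\log\ell$. At a point of this set where $|\d u|=|\eta|$ is largest, \eqref{eq:static} and the Bochner formula on the leaf give
\[
0\ge\tfrac12\Delta^L|\d u|^2=|\Hess^Lu|^2+|\d u|^4+\Lambda|\d u|^2.
\]
So $\d u$ and $\Hess^Lu$ vanish at that point, and then $\Lambda=0$ by \eqref{eq:static}. Hence $k\equiv0$ and $\eta\equiv0$, that is, $D=\n$.

Assume $\lambda<0$. We have $\dv\xi=(n-1)k$ and, by \eqref{eq:div}, $\dv\eta=\Lambda+(n-1)\xi(k)$. So $k$ has mean zero and is not identically zero. Choose a regular value $c>0$ in the range of $k$ with $\lambda+(n-1)c^2<0$. The set $\{k=c\}$ consists of compact leaves, on which we may take $\ell=1/|\xi(k)|$. Integrating the first equation of \eqref{eq:static} over each of them gives $\xi(k)>0$. So $\xi$ points into $\{k>c\}$ along its boundary and has positive divergence inside, which is absurd.

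The rank is thus at least $2$, and $D$ is closed by (i). By \cite[Theorem 4.5]{BFM}, a compact Einstein manifold carries no closed, non-exact, non-flat Weyl connection with reducible holonomy. If $D$ were flat and non-exact, $g$ would have constant curvature while $\tilde M$ would be diffeomorphic to $\R^n\setminus\{0\}$ by \cite{F}, which is impossible. So $D$ is exact. Hence $\tilde M=M_1\times M_2$ and $g=\sigma^{-2}(g_1+g_2)$, where the $g_i$ are complete and $\sigma$ comes from $M$.

The last step is the analysis of conformally Einstein products of K\"uhnel and Rademacher \cite{KR}, which we include for completeness. The tensor $\sigma\,\Ric^{g_1+g_2}+(n-2)\Hess\sigma$ is a multiple of the metric. So $\sigma=\sigma_1+\sigma_2$, where $\sigma_i$ is a function on $M_i$ attaining both its extrema. Suppose that neither is constant. Then $\Ric^{g_i}=k_ig_i$ and $\Hess\sigma_i=\mu_ig_i$, so $M_i$ is compact by Tashiro's theorem, and
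\[
(k_1-k_2)(\sigma_1+\sigma_2)=(n-2)(\mu_2-\mu_1).
\]
A mixed derivative gives $\d k_i=c\,\d\sigma_i$ with $c$ constant. We have $c=0$, by Schur's lemma if $p\ge3$ and by the Kazdan-Warner identity $\int_{M_1}\<\d k_1,\d\sigma_1\>=0$ if $p=2$. Evaluating at a maximum of $\sigma_1$ and a minimum of $\sigma_2$, and vice versa, gives $k_1=k_2$. Then $\mu_1=\mu_2$ is constant, hence zero, a contradiction.

We may thus write $g=h+\phi^2g_2$, with $h$ a complete metric on $M_1$ and $\phi$ a non-constant function on $M_1$ attaining its extrema. The Einstein equation along $M_2$ reads $\Delta\log\phi=k_2\phi^{-2}-\lambda$ with $k_2$ constant, and the maximum principle gives $\lambda>0$. This completes the proof of Theorem~\ref{thm:einstein}.

\smallskip
To prove Corollary~\ref{cor}, suppose that the holonomy algebra $\mathfrak h\neq\mathfrak{so}(n)$ of $g$ is irreducible. By the Berger-Simons theorem, $g$ is Einstein, or K\"ahler up to a double cover. A compact K\"ahler manifold of real dimension at least $4$ with a conformal product structure $D\ne\n$ is locally reducible \cite{MP2}. So $g$ is Einstein and $\tilde M$ is a warped product as above. Then
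\[
\cR(U\wedge V)=-\phi^{-1}\n_U\d\phi\wedge V,\qquad U\in T_1,\ V\in T_2,
\]
and the Hessian of $\phi$ on $M_1$ is not identically zero. Hence $\mathfrak h$ contains $e\wedge T_2$ for some non-zero $e\in T_1$, and so contains $\Lambda^2W$ for a subspace $W$ of dimension at least $3$. Take $W$ maximal. As an $\mathfrak{so}(W)$-module, $\mathfrak h=\Lambda^2W\oplus(W\wedge W')\oplus\mathfrak h'$ with $W'\subset W^\perp$ and $\mathfrak h'\subset\Lambda^2W^\perp$. By maximality $W'=0$, so $W$ is invariant and $\mathfrak h=\mathfrak{so}(n)$. This contradiction shows that $g$ is reducible.

\section{Exceptional cases}\label{sec:exceptional}

It remains to prove Proposition~\ref{prop:exceptional}. Along the way we obtain compact examples in cases (ii) and (iii) of Theorem~\ref{thm:reducible}.

$(i)$ Triple products have the form \eqref{eq:local}. Consider next the splitting \eqref{eq:tilted}. Where $\beta\ne0$ we may change $t$ so that $f=0$. Setting $\d x=\d s-\tan\beta\,\d t$ and $\d y=\d s+\cot\beta\,\d t$, we find
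\[
g=\cos^2\beta\,(\d x^2+g_1)+\sin^2\beta\,(\d y^2+g_2).
\]
This has the form \eqref{eq:local}, with the required distributions and with Lee form $\theta=\beta'\d s$. It is non-closed wherever $\beta''\ne0$. On the interior of $\{\beta=0\}$ the splitting is that of a triple product. The condition that $T_1$ and $T_2$ be integrable and umbilic thus holds on a dense set, and hence everywhere.

Finally, let $Z$ be a vector field on $N$ with $\n Z=k\,\Id$ and $|Z|<1$. Put $w:=\sqrt{1-|Z|^2}$ and $\xi:=w\,\partial_s+Z$. Since $\d w=-kZ/w$, we get $\n_A\xi=kA$ for every $A\perp\xi$. So the graphs in case (iii) are totally umbilic, and any foliation by them defines a conformal product structure.

$(ii)$ If $q=1$, let $N$ be an ellipsoid of revolution other than a round sphere, with a non-zero closed conformal field $Z$ of length less than $1$. The field $\xi$ just constructed descends to $S^1\times N$, and $D\ne\n$ because $k\not\equiv0$. One can also destroy its invariance under $\partial_s$. Indeed, let $h_c$ be the function of mean zero on $N$ whose graph corresponds to $cZ$. For every periodic function $c(\sigma)$ which is small in the $C^1$ norm, the graphs of $\sigma+h_{c(\sigma)}$, $\sigma\in\R$, foliate $S^1\times N$.

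If $p,q\ge2$, let $F_1$ and $F_2$ be the unit spheres $S^{p-1}$ and $S^{q-1}$, and take $\beta(t)=t+\varepsilon\sin^3 2t$ on $[0,\pi/2]$ with $\varepsilon\ne0$ small. Both $\beta(t)$ and $\pi/2-\beta(\pi/2-t)$ are odd with derivative $1$ at $0$. So \eqref{eq:tilted} defines a real-analytic product metric on $S^1\times S^{n-1}$. Near $t=0$ the field $\sin\beta\,\partial_t$ and the distribution $\T F_1$ are smooth, so $T_1$ is smooth. Similarly $T_2$ is smooth near $t=\pi/2$.

In both constructions $N$ does not have constant curvature, so $S^1\times N$ is not conformally flat. If it were a triple product, the theorems of de Rham and of Ponge and Reckziegel would split $\R\times S^{n-1}$ into three factors of positive dimension. By the K\"unneth formula, one of them would have non-zero homology in degree $n-1$, which exceeds its dimension.

$(iii)$ In rank at least $2$, case (iii) of Theorem~\ref{thm:reducible} does not occur. In case (ii), unless $N$ is $S^{n-1}$, one of the fibres $F_1$, $F_2$ never collapses. Then $N$ is a warped product with that fibre, and $\R\times N$ is a triple product.

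\end{document}
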